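\documentclass[12pt,leqno,oneside,letterpaper]{amsart}
\usepackage[text={6.5truein,9truein},left=1truein,top=1truein]{geometry}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definition}[para]{Definition}
\newtheorem{definitions}[para]{Definitions}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{corollary}[para]{Corollary}
\numberwithin{equation}{para}

\newcommand\HH{{\mathbb H}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\calL{{\mathcal L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title{Four-free groups and successive minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
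We give a short proof of the theorem of Culler and Shalen that a closed,
orientable hyperbolic $3$-manifold with $4$-free fundamental group contains a
$\log 7$-semithick point. The point is one at which three successive minima of
the lengths of freely independent loops coincide. The same argument yields two
generalizations due to Guzman and Shalen.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the way in which the group theory of a closed hyperbolic
$3$-manifold restricts the short loops based at a well-chosen point. Its purpose
is to give a short proof of the main result of Culler and Shalen's paper
\cite{CS}. We begin with the terms in which that result is stated.

\begin{definitions}
The {\it rank} of a group is the least number of elements needed to generate it.
A group is {\it $k$-free} if all its subgroups of rank at most $k$ are free, and
{\it locally free} if all its finitely generated subgroups are free. A subset $T$
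of a group is {\it independent} if it freely generates the subgroup
$\langle T\rangle$.

Let $P$ be a point of a hyperbolic $3$-manifold $M$, and consider the elements of
$\pi_1(M,P)$ represented by loops of length $<\lambda$. The point $P$ is
{\it $\lambda$-thick} if these elements are all trivial, and
{\it $\lambda$-semithick} if they commute with one another.
\end{definitions}

A closed, orientable hyperbolic $3$-manifold has a $\log3$-thick point if its
fundamental group is $2$-free, and a $\log5$-thick point if the group is $3$-free
(see \cite{ACS} and \cite[Section 9]{ACCS}). The theorem of Culler and Shalen
\cite[Theorem 1.4]{CS}, which we prove in Section \ref{existence}, treats the next
case.

\begin{theorem}\label{main}
Every closed, orientable hyperbolic $3$-manifold with $4$-free fundamental group
contains a $\log7$-semithick point.
\end{theorem}

In \cite{CS} this is applied to estimate volumes; we shall not revisit those
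applications. The constant comes, here as in the earlier proofs, from the
$\log(2k-1)$ Theorem of Anderson, Canary, Culler and Shalen \cite{ACCS}. We quote
it in the form \cite[Theorem 4.1]{ACS}, which incorporates the tameness theorem
of Agol \cite{Agol} and Calegari--Gabai \cite{CG}. It is the only result that we
use beyond textbook material.

\begin{theorem}\label{log}
If $k\ge2$, and $\xi_1,\ldots,\xi_k$ freely generate a discrete subgroup of
$\Isom_+(\HH^3)$, then for every $z\in\HH^3$ we have
$$\sum_{i=1}^k\frac1{1+e^{\dist(z,\xi_i\cdot z)}}\le\frac12.$$
In particular, $\dist(z,\xi_i\cdot z)\ge\log(2k-1)$ for some $i$.
\end{theorem}

Thus no point of $M$ carries {\it four} independent loops of length $<\log7$.
Theorem \ref{main} amounts to saying that some point does not even carry
{\it two}. The problem is to get from four to two.

\begin{para}\label{earlier}
Culler and Shalen assume that there is no such point, cover $\HH^3$ by cylinders,
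and label the simplices of the nerve by subgroups of $\pi_1(M)$. They show that
the $3$-skeleton of the nerve stays simply connected when its vertices are
deleted, and divide this space according to whether the label has rank $2$ or $3$.
The components of the two parts are shown to have locally free stabilizers, with
the help of a theorem of Kent \cite{Kent} and Louder--McReynolds \cite{LM} on joins
of subgroups of a free group. A homotopy retraction then produces an action of
$\pi_1(M)$ on a tree, which is ruled out by means of incompressible surfaces.

The simplest previous proof that we know is the case $k=4$ of a theorem of Guzman
and Shalen \cite{GS1} on $k$-free groups, which followed Guzman's work
\cite{Guzman} on the case $k=5$. By replacing rank with ``internal rank'' they avoid the
Kent--Louder--McReynolds theorem. They retain the labeled nerve, and need a
contractibility lemma for the complement of a subcomplex, a rank lemma for unions
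of simplices, the construction of the tree, and the concluding $3$-manifold argument.
\end{para}

We shall instead compare the following functions, which are analogous to the
successive minima of a lattice.

\begin{definition}\label{minima}
For $P\in M$ and $j\ge1$, let $m_j(P)$ denote the infimum of the numbers $\lambda$
such that $\pi_1(M,P)$ contains $j$ independent elements represented by loops of
length at most $\lambda$.
\end{definition}

\begin{theorem}\label{coincide}
Let $k\ge3$, and let $M$ be a closed, orientable hyperbolic $3$-manifold whose
fundamental group is $k$-free. Then at some point $P\in M$ we have
$$m_{k-2}(P)=m_{k-1}(P)=m_k(P).$$
\end{theorem}

For $k=4$ this gives $m_2(P)=m_4(P)\ge\log7$, and hence Theorem \ref{main}.

\begin{para}
The proof of Theorem \ref{coincide} has three steps. In Section \ref{groups} we
enlarge any subgroup of rank $<k$ to a locally free subgroup which satisfies no
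relation with any outside element. In Section \ref{gaps} we consider the open subset
of $\HH^3$ on which $m_j<m_{j+1}$, and see by connectedness that one such subgroup
contains the stabilizer of any given component. In Section \ref{existence} the
Mayer--Vietoris sequence shows that two open sets of this kind cannot cover $\HH^3$.

The saving comes from not fixing the length $\log7$ in advance. The two parts into
which the problem divides are then open subsets of $\HH^3$ itself. There is no
complex to build and no homotopy type to determine, and we need neither the Nerve
Theorem, nor Bass--Serre theory, nor incompressible surfaces, nor any theorem on
joins or intersections in free groups.

In Section \ref{further}, which is not needed for Theorem \ref{main}, we recover
the main theorem of \cite{GS1}, as well as the refinement of Theorem \ref{main} given
in \cite[Theorem 6.1]{GS2}. The proof of the latter in \cite{GS2} relies on the
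Kent--Louder--McReynolds theorem, which is described there as apparently
indispensable.
\end{para}

\begin{para}
Theorem \ref{coincide} seems to be new, but several ideas in its proof are borrowed.
The plan of playing two families of locally free stabilizers against the topology of
$M$ is due to Culler and Shalen, and the device of adjoining one generator at a time
is used in \cite[Section 4]{CS}. Counting independent elements is a variant of the
internal rank of \cite{GS1}. The subgroups in Lemma \ref{hull} are
``dependence-closed'' in the sense of Rosenmann and Ventura \cite{RV}, who also
record that such subgroups are malnormal; a related closure operation for $k$-free
groups is developed in \cite[Section 2]{GS2}. Lemma \ref{cover} is a homological
form of a standard argument about coverings by two open sets (compare
\cite[Proposition 5.3]{CLM}), and takes the place of the action on a tree. The
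search for a point with equal minima by means of an open covering is modeled on
McMullen's work on well-rounded lattices \cite{McM}.
\end{para}

\section{Conventions}

\begin{para}\label{hopf}
We use two classical facts about free groups: their subgroups are free, and a
surjective homomorphism between free groups of the same finite rank is injective
\cite[Chapter I]{LS}. By the second fact, two non-commuting elements of a $2$-free
group are independent.
\end{para}

\begin{para}\label{setup}
Outside Section \ref{groups}, $M=\HH^3/\Gamma$ is a closed, orientable hyperbolic
$3$-manifold, and $\Gamma\le\Isom_+(\HH^3)$ is $k$-free for some $k\ge3$. Since
$\Gamma$ is non-abelian, it contains a free group of rank $2$, and hence independent
sets of every finite size.

For $z\in\HH^3$ and $g\in\Gamma$ we set $d_z(g)=\dist(z,g\cdot z)$. A point $z$
lying over $P\in M$ identifies $\pi_1(M,P)$ with $\Gamma$, and $d_z(g)$ is then the
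least length of a loop at $P$ representing $g$.
\end{para}

\section{Locally free subgroups of \texorpdfstring{$k$}{k}-free groups}\label{groups}

All the group theory needed for Theorem \ref{coincide} is contained in the following
lemma.

\begin{lemma}\label{hull}
In a $k$-free group $\Gamma$, every subgroup of rank $<k$ is contained in a locally
free subgroup $L$ such that, for each $g\in\Gamma-L$,
\begin{enumerate}[(i)]
\item $T\cup\{g\}$ is independent whenever $T\subset L$ is independent; and
\item $gtg^{-1}\notin L$ whenever $1\ne t\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\calL$ be the set of subgroups $L\le\Gamma$ such that every finite subset of
$L$ lies in a subgroup of $L$ of rank $<k$. The members of $\calL$ are locally free,
and the union of a chain in $\calL$ belongs to $\calL$. By Zorn's lemma, the given
subgroup is contained in a maximal member $L$ of $\calL$.

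Let $\langle x\rangle$ be an infinite cyclic group. For $g\in\Gamma-L$, let
$\phi:L\star\langle x\rangle\to\langle L,g\rangle$ be the surjection which is the
identity on $L$ and sends $x$ to $g$. It suffices to show that $\phi$ is injective,
since in the free product $T\cup\{x\}$ is independent and $xtx^{-1}\notin L$.

Suppose that $1\ne w\in\ker\phi$, and let $E$ be any finite subset of
$\langle L,g\rangle$. Only finitely many elements of $L$ are needed to write $w$ and a
preimage of each element of $E$. Hence there is a subgroup $F\le L$, of some rank
$r<k$, with $w\in F\star\langle x\rangle$ and $E\subset\langle F,g\rangle$. Now
$F\star\langle x\rangle$ is free of rank $r+1\le k$, so its image
$\langle F,g\rangle$ is free of rank at most $r+1$. As $\phi(w)=1$, this rank is at
most $r$ by \ref{hopf}. Since $E$ was arbitrary, $\langle L,g\rangle$ belongs to
$\calL$, which contradicts the maximality of $L$.
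\end{proof}

\section{Gaps between successive minima}\label{gaps}

In this section we study the region of $\HH^3$ in which two consecutive minima differ.

\begin{para}\label{size}
For a finite non-empty set $T\subset\Gamma$ we write
$\|T\|_z=\max_{t\in T}d_z(t)$. We shall use only the following evident properties of
this quantity:
\begin{enumerate}[(a)]
\item $\|T\|_z$ is a $2$-Lipschitz function of $z$, and
$\|\gamma T\gamma^{-1}\|_{\gamma\cdot z}=\|T\|_z$ for $\gamma\in\Gamma$;
\item $d_z(t)\le\|T\|_z$ for $t\in T$;
\item $\|T\cup\{g\}\|_z\le\max(\|T\|_z,d_z(g))$ for $g\in\Gamma$.
\end{enumerate}
The function of Definition \ref{minima}, lifted to $\HH^3$, is
$$m_j(z)=\inf\{\|T\|_z: T\subset\Gamma\text{ is independent and }|T|=j\}.$$
It is finite by \ref{setup}, and by (a) it is $2$-Lipschitz and $\Gamma$-invariant.
Hence the set
$$U_j=\{z\in\HH^3:m_j(z)<m_{j+1}(z)\}$$
is open and $\Gamma$-invariant.
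\end{para}

\begin{proposition}\label{stabilizer}
If $1\le j<k$, the stabilizer in $\Gamma$ of each component $W$ of $U_j$ is locally free.
\end{proposition}

\begin{proof}
For $z\in W$ we set
$$S(z)=\{g\in\Gamma:d_z(g)<m_{j+1}(z)\},$$
and we call an independent set $T$ {\it short at $z$} if $|T|=j$ and
$\|T\|_z<m_{j+1}(z)$. Such a set exists because $z\in U_j$. It is contained in $S(z)$
by (b), and it remains short at all points near $z$ by continuity.

Fix $z_0\in W$ and a set $T_0$ which is short at $z_0$. Let $L\ge\langle T_0\rangle$
be given by Lemma \ref{hull}. We observe that
\begin{equation}\label{absorb}
\text{if some subset $T$ of $L$ is short at $z$, then $S(z)\subset L$.}
\end{equation}
Indeed, for $g\in S(z)-L$ the set $T\cup\{g\}$ would consist of $j+1$ independent
elements by Lemma \ref{hull}(i), and would satisfy $\|T\cup\{g\}\|_z<m_{j+1}(z)$ by
(c). This contradicts the definition of $m_{j+1}$.

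Now let $A=\{z\in W:S(z)\subset L\}$. By (\ref{absorb}) we have $z_0\in A$. If
$z\in A$, a set which is short at $z$ lies in $L$ and is short at all nearby points;
so $A$ is open by (\ref{absorb}). The set $W-A$ is also open, since for each $g$ the
condition $g\in S(z)$ is open in $z$. As $W$ is connected, $A=W$.

Finally, suppose that $\gamma\cdot W=W$, and choose $t\in T_0$. Then $1\ne t\in L$ and
$$\gamma t\gamma^{-1}\in\gamma S(z_0)\gamma^{-1}=S(\gamma\cdot z_0)\subset L,$$
so that $\gamma\in L$ by Lemma \ref{hull}(ii). Thus the stabilizer of $W$ is a
subgroup of the locally free group $L$.
\end{proof}

\section{Existence of semithick points}\label{existence}

It remains to bring in the topology of $M$, which we do through its fundamental class.

\begin{lemma}\label{cover}
Let $U$ and $V$ be $\Gamma$-invariant open subsets of $\HH^3$, all of whose components
have locally free stabilizers. Then $U\cup V\ne\HH^3$.
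\end{lemma}

\begin{proof}
Suppose that $U\cup V=\HH^3$. Since $H_1(\HH^3)=0$, the Mayer--Vietoris sequence ends in
an exact sequence of $\ZZ\Gamma$-modules
$$0\longrightarrow H_0(U\cap V)\longrightarrow H_0(U)\oplus H_0(V)
\longrightarrow\ZZ\longrightarrow0.$$
The stabilizer of a component of $U\cap V$ preserves a component of $U$, and so it too
is locally free. Hence each of the first two modules is a direct sum of permutation
modules $\ZZ[\Gamma/G]$ with $G$ locally free. Such a group $G$ is a directed union of
free groups, so Shapiro's lemma \cite[III.6]{Brown} gives
$H_n(\Gamma;\ZZ[\Gamma/G])\cong H_n(G;\ZZ)=0$ for $n\ge2$. The outer terms of the exact
sequence
$$H_3\big(\Gamma;H_0(U)\oplus H_0(V)\big)\longrightarrow H_3(\Gamma;\ZZ)
\longrightarrow H_2\big(\Gamma;H_0(U\cap V)\big)$$
therefore vanish. This is absurd, since $H_3(\Gamma;\ZZ)\cong H_3(M;\ZZ)\cong\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coincide}]
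By Proposition \ref{stabilizer} and Lemma \ref{cover}, some point $z\in\HH^3$ lies in
neither $U_{k-2}$ nor $U_{k-1}$. Thus $m_{k-2}(z)\ge m_{k-1}(z)\ge m_k(z)$. The opposite
inequalities hold because subsets of independent sets are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{coincide} and \ref{log}, with $k=4$, give a point $P\in M$ such that
$m_2(P)=m_4(P)\ge\log7$. Two non-commuting elements of $\pi_1(M,P)$ are independent by
\ref{hopf}, and so they cannot both be represented by loops of length $<\log7$. Hence
$P$ is $\log7$-semithick.
\end{proof}

\section{Two generalizations}\label{further}

We conclude by deriving the two results of Guzman and Shalen that were mentioned in the
introduction. The first is \cite[Main Theorem 1.1]{GS1}. Its proof includes an
observation about generating sets which may be compared with \cite[Lemma 10.1]{CS}.

\begin{corollary}
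If $\pi_1(M)$ is $k$-free, where $k\ge3$, there is a point $P\in M$ such that every set
of loops at $P$ of length $<\log(2k-1)$ generates a subgroup of $\pi_1(M,P)$ of rank at
most $k-3$.
\end{corollary}

\begin{proof}
By Theorems \ref{coincide} and \ref{log} we may choose $P$ with
$m_{k-2}(P)\ge\log(2k-1)$. By discreteness, a set of loops as in the statement represents
only finitely many elements $g_1,\ldots,g_n$. Set $G_i=\langle g_1,\ldots,g_i\rangle$ for
$0\le i\le n$, and suppose that $\rank G_n\ge k-2$. For $1\le r\le k-2$, let $i(r)$ be the
least $i$ with $\rank G_i\ge r$. The rank rises by at most $1$ at each step, so
$G_{i(r)-1}$ and $G_{i(r)}$ are free of ranks $r-1$ and $r$, and the indices $i(r)$ are
strictly increasing. By \ref{hopf} we have
$G_{i(r)}=G_{i(r)-1}\star\langle g_{i(r)}\rangle$, with the second factor infinite cyclic.
It follows by induction on $r$ that $g_{i(1)},\ldots,g_{i(r)}$ are independent. For
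$r=k-2$ this contradicts the choice of $P$.
\end{proof}

The second result gives \cite[Theorem 6.1]{GS2}. Theorem \ref{main} is the case
$\mu=\lambda=\log7$.

\begin{proposition}
Suppose that $\pi_1(M)$ is $4$-free, and that the numbers $0<\mu\le\lambda$ satisfy
$$\frac1{1+e^\mu}+\frac3{1+e^\lambda}=\frac12.$$
Then some point of $M$ is either $\mu$-thick or $\lambda$-semithick.
\end{proposition}

\begin{proof}
We redefine
$$\|T\|_z=\max\Big(\max_{t\in T}d_z(t),\ \lambda-\mu+\min_{t\in T}d_z(t)\Big),$$
and define $m_j$ and $U_j$ from this quantity as in \ref{size}. Properties (a), (b) and
(c) still hold, and therefore so does Proposition \ref{stabilizer}. By Lemma \ref{cover}
there is a point $z\notin U_2\cup U_3$, and then $m_2(z)\ge m_4(z)$.

The inequality $\|T\|_z<\lambda$ now says that every element of $T$ moves $z$ less than
$\lambda$, and that some element moves it less than $\mu$. By Theorem \ref{log} no
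independent set of four elements does this. Hence $m_2(z)\ge m_4(z)\ge\lambda$.

If the image $P$ of $z$ in $M$ is not $\mu$-thick, choose $t\ne1$ with $d_z(t)<\mu$. Every
$g\in\Gamma$ with $d_z(g)<\lambda$ satisfies $\|\{t,g\}\|_z<\lambda\le m_2(z)$, and so
commutes with $t$ by \ref{hopf}. Since $M$ is closed and hyperbolic, the centralizer of $t$
in $\Gamma$ is cyclic. Thus $P$ is $\lambda$-semithick.
\end{proof}

\end{document}
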